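\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=21cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{\textbf{Step #1.} #2}}

\title{A nonlinear forward-backward problem\\ beyond the orthogonality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
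\maketitle

\begin{abstract}
We consider the forward-backward equation $u\p_xu-\p_{yy}u=f$ in a rectangle, with lateral data prescribed on the inflow boundary. Near the shear flow $u=y$, Dalibard, Marbach and Rax solved this problem for data in a manifold of codimension two, defined by two nonlinear orthogonality conditions. We determine what happens for all the other small data. A continuous solution exists if and only if two \emph{inequalities} hold, so that the admissible data form a closed quadrant whose edge is that manifold. The solution is then unique and strong.

Each inequality is attached to one of the two boundary points where the flow reverses. When it is strict, the curve $\{u=0\}$ reaches this point like $x^{1/5}$, with an explicit profile. When it fails, the backflow covers part of the inflow boundary. We obtain the same classification for increasing lateral data of any size and small source terms.
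\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper deals with sign-changing solutions to the Burgers type system
\begin{equation}\label{eq:main}
\begin{cases}
u\p_xu-\p_{yy}u=f & \text{in }\Om:=(0,L)\times(-1,1),\\
u=y+\delta_i(y) & \text{on }\Sigma_i,\quad i\in\{0,1\},\\
u=\pm1 & \text{on }\{y=\pm1\},
\end{cases}
\end{equation}
where $\Sigma_0:=\{0\}\times(0,1)$ and $\Sigma_1:=\{L\}\times(-1,0)$ are the inflow boundaries. The equation is parabolic in the direction of increasing $x$ where $u>0$, and of decreasing $x$ where $u<0$. It is a model for recirculating boundary layers. The shear flow $u=y$ is the solution associated with null data $\Xi:=(f,\delta_0,\delta_1)$.

\paragraph{The critical points.}
Dalibard, Marbach and Rax \cite{DMR} proved that small data give rise to a regular solution close to the shear flow exactly when they satisfy two nonlinear orthogonality conditions. The obstruction is located at $P_0:=(0,0)$ and $P_1:=(L,0)$, where solutions to the linearized problem contain a term of size $c_i|y|^{1/2}$. However small $c_i\neq0$ is, this term dominates the shear flow near $P_i$. Off the manifold of \cite{DMR}, the problem is therefore not a perturbation of the linear one, even for small data.

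\paragraph{Sign conditions.}
We show that the outcome depends on the sign of a nonlinear version of $c_i$. For one sign, the nonlinearity absorbs the singularity and a strong solution exists. For the other sign, there is no continuous solution.

\subsection{Statement of the main results}

\subsubsection{Setting}

We keep the spaces of \cite{DMR}, namely $Q^1:=H^{5/3}_xL^2_y\cap H^1_xH^2_y$ and
\[
\begin{split}
\cX:=\big\{(f,\delta_0,\delta_1)\in H^1_xH^2_y\times H^5(0,1)&\times H^5(-1,0);\ f|_{\Sigma_0\cup\Sigma_1}=0,\\
&\delta_i=\delta_i''=0\text{ at }y=0\text{ and }y=(-1)^i\big\}.
\end{split}
\]
Let $r:=\max(|x|^{1/3},|y|)$. Let $v_0$ be the singular solution to $y\p_xv_0=\p_{yy}v_0$ in $\{x\geq0\}$ of \cite[Section 2.4]{DMR}. It is continuous, smooth away from the origin, and satisfies $v_0(\rho^3x,\rho y)=\rho^{1/2}v_0(x,y)$. It vanishes on $\{x=0,\,y\geq0\}$ and is positive elsewhere (see \cite{GJW} and \cite[Section 1.2]{KW}). We use the following results, which are Theorems 1 to 3 of \cite{DMR}.

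\begin{enumerate}[(A)]
\item For $\Xi\in\cX$, the problem $y\p_xw-\p_{yy}w=f$, $w|_{\Sigma_i}=\delta_i$, $w|_{y=\pm1}=0$ has a unique weak solution in $L^2_xH^1_y$. It has the form
\[
w=c_0(\Xi)\,\chi_0\,v_0(x,y)+c_1(\Xi)\,\chi_1\,v_0(L-x,-y)+w_{\rm reg},\qquad w_{\rm reg}\in Q^1,
\]
where $\chi_i$ is a cut-off function equal to $1$ near $P_i$, and $c_0,c_1$ are independent continuous linear forms on $\cX$.
\item There is a Lipschitz graph $\cM_B\ni0$ over a neighborhood of $0$ in $\ker c_0\cap\ker c_1$ such that, for $\Xi\in\cM_B$, system \eqref{eq:main} has a solution with $\|u-y\|_{Q^1}\lesssim\|\Xi\|_\cX$.
\end{enumerate}

\begin{defi}\label{def:sol}
A \emph{continuous solution} is a function $u\in C^0(\overline\Om)$, with $\p_yu\in L^2(\Om)$, which satisfies $\p_x(u^2/2)-\p_{yy}u=f$ in distributions, the boundary conditions of \eqref{eq:main}, and
\begin{equation}\label{eq:outflow}
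u\leq0\text{ on }\{0\}\times(-1,0),\qquad u\geq0\text{ on }\{L\}\times(0,1).
\end{equation}
It is a \emph{strong solution} if moreover $\p_yu\in L^\infty(\Om)$ and $\p_{yy}u,\,\p_x(u^2)\in L^p(\Om)$ for all $p<4$.
\end{defi}

Condition \eqref{eq:outflow} says that the flow enters only where data are prescribed. The solutions of (B) satisfy it.

\subsubsection{Small data}

\begin{thm}[Solvability under two sign conditions]\label{thm:small}
There exist $\eta>0$ and two Lipschitz functions $\nu_0,\nu_1$ on the ball $\{\|\Xi\|_\cX<\eta\}$ such that, for each $\Xi$ in this ball:
\begin{enumerate}[(i)]
\item System \eqref{eq:main} has a continuous solution if and only if
\[
\nu_0(\Xi)\geq0\quad\text{and}\quad\nu_1(\Xi)\geq0.
\]
\item This solution is unique, it is strong, and $\|u-y\|_{L^\infty}\lesssim\|\Xi\|_\cX$.
\item It belongs to $Q^1$ if and only if $\nu_0(\Xi)=\nu_1(\Xi)=0$, which is equivalent to $\Xi\in\cM_B$.
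\end{enumerate}
Moreover $\nu_i(0)=0$, and the Lipschitz constant of $\nu_i-(-1)^ic_i$ on the ball of radius $\eta'$ tends to $0$ with $\eta'$.
\end{thm}

Thus $\nu_0$ and $\nu_1$ are two coordinates of a bi-Lipschitz chart of $\cX$ near $0$. In this chart the admissible data form a quadrant. In particular, they have nonempty interior.

\subsubsection{Large data and description of the singularities}

Every $\Xi\in\cX$ has a unique entropy solution, and a continuous solution must coincide with it (see Section \ref{sec:entropy}). We classify its behavior at $P_0$. Its type at $P_1$ is by definition the type at $P_0$ of
\begin{equation}\label{eq:sym}
(x,y)\mapsto-u(L-x,-y),
\end{equation}
which solves a problem of the same form. Let
\[
\cC:=\{(0,\delta_0,\delta_1)\in\cX;\ \min(1+\delta_0')>0,\ \min(1+\delta_1')>0\}.
\]
No smallness is required in this definition.

\begin{thm}[Trichotomy at the critical points]\label{thm:large}
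There is an open set $\cO\subset\cX$ containing $\cC$ such that, for each $\Xi\in\cO$, the entropy solution $u$ has exactly one of the following types at $P_0$.
\begin{itemize}
\item[$(-)$] \emph{Blocked inflow:} $u\leq-c$ near $P_0$, for some $c>0$.
\item[$(0)$] \emph{Regular reversal:} $u=(1+\delta_0'(0))\,y+O(r^{5/4})$.
\item[$(+)$] \emph{Cusp:} $u=O(r)$, and there is $K>0$ such that, locally uniformly in $\{x\geq0,\,y<0\}$,
\begin{equation}\label{eq:profile}
\rho^{-3}u(\rho^5x,\rho y)\longrightarrow\frac{6x}{y^2}+Ky^3\qquad\text{as }\rho\to0.
\end{equation}
In this case $u(0,y)\sim Ky^3$ as $y\to0^-$, and near $P_0$ the set $\{u=0\}$ is a curve $y=\gamma(x)$ with $\gamma(x)\sim-(6x/K)^{1/5}$.
\end{itemize}
The data of type $-$ and those of type $+$ form open sets. The data of type $0$ form a Lipschitz hypersurface of $\cO$, with type $-$ on one side and type $+$ on the other.

For $\Xi\in\cO$, system \eqref{eq:main} has a continuous solution if and only if neither $P_0$ nor $P_1$ is of type~$-$. This solution is unique and strong, and it vanishes exactly on the graph of a continuous function joining $P_0$ to $P_1$.
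\end{thm}

The following consequence requires neither smallness nor monotonicity.

\begin{coro}[Perturbations with a sign]\label{cor:sign}
Let $\Xi\in\cX\setminus\{0\}$. If $f,\delta_0,\delta_1$ are all nonnegative, or all nonpositive, then \eqref{eq:main} has no continuous solution.
\end{coro}

\subsection{Comments and previous results}

\paragraph{On orthogonality conditions.}
The closest result is \cite[Theorem 3]{DMR}, recalled in (B). The same work proves that $\Xi\in\cM_B$ is necessary for the existence of a solution close to the shear flow in $Q^1$, and proves uniqueness in that class. It also constructs solutions of lower regularity for a Vlasov--Poisson--Fokker--Planck model and for the Prandtl system, and explains that the Burgers nonlinearity is too strong for this construction. Theorem \ref{thm:small} provides the low regularity theory for \eqref{eq:main}, and shows that it cannot hold for all small data. For reversed flows of the Prandtl system, see also Iyer and Masmoudi \cite{IM}.

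\paragraph{On entropy solutions.}
For $f=0$, entropy solutions were constructed by Bocharov \cite{Boc}. Kuznetsov \cite{Kuz1,Kuz2} proved their uniqueness, their $L^1$ stability and the existence of traces, which need not coincide with the data. It is remarked in \cite[Section 1.2]{DMR} that one expects the data to be lost on sets of positive measure. Our results determine, within $\cO$, when this happens. The basic facts on entropy solutions that we need are adaptations of \cite{Kru,BLN,Otto,Car,Kuz1}. We prove them in the form we use and claim no novelty for them.

\paragraph{On the singular profiles.}
The function $v_0$ comes from the study of integrated Brownian motion, see \cite{GJW}. It is responsible for the optimal $C^{1/2}$ boundary regularity of linear kinetic Fokker--Planck equations, see Zhu \cite{Zhu} and Kim and Weidner \cite{KW}. For \eqref{eq:main}, this exponent does not survive, since our solutions are Lipschitz in $y$. Where $u>0$, the function $u^2$ solves a fast diffusion equation, and $6x/y^2$ corresponds to its classical singular solution. Looking for solutions which are affine in $x$, as in \eqref{eq:profile}, is a standard ansatz \cite{GS}. What we prove is that \eqref{eq:main} selects this profile.

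\paragraph{On what remains open.}
We do not classify the solutions for large source terms or for lateral data far from increasing ones. For such data we only obtain uniqueness, the openness of the blocked case, and Corollary \ref{cor:sign}. We do not study solutions violating \eqref{eq:outflow}, which correspond to additional inflow data, nor the Prandtl system.

\subsection{Scheme of proof and plan of the paper}

We use neither a hodograph transform nor a fixed point near the shear flow. The proof relies on comparison and on the two-parameter scaling invariance of the equation. Suppose that $u$ lies strictly above a shear flow $\mu y$ on the boundary of a box around $P_0$. Since $v_0$ has homogeneity $1/2<1$, a barrier shows that $u$ lies above a flatter shear flow on a smaller box. Iterating, the slope tends to $0$, and this leads to the cusp. If $u$ lies below $\mu y$, the slope tends to $+\infty$, and the inflow is blocked.

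Section \ref{sec:entropy} collects the tools on entropy solutions. Section \ref{sec:flat} concerns solutions close to the shear flow; it follows the compactness method used by Savin \cite{Sav} for elliptic equations. Section~\ref{sec:types} defines and describes the three types. In Section \ref{sec:mono} we prove that there is no other behavior for data near $\cC$. Section \ref{sec:threshold} studies the set of data of type $0$ and concludes. Appendix \ref{sec:app} contains the proof of Proposition \ref{p:basic}.

\subsection{Notations}

We write $s^\pm:=\max(\pm s,0)$ and $N(u):=uu_x-u_{yy}$. We set
\[
B_\rho:=\{r<\rho\},\qquad D_\rho:=B_\rho\cap\{x\geq0\},\qquad\Gamma:=\{r=1,\ x\geq0\}.
\]
An inequality holds \emph{near} a set if it holds almost everywhere in a relative neighborhood of this set. If $u$ has source term $f$ and datum $b$ on $\{x=0\}$, then
\[
u^{\mu,\rho}(x,y):=\frac{u(\mu\rho^3x,\rho y)}{\mu\rho}
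\quad\text{has source term}\quad\frac\rho\mu f(\mu\rho^3x,\rho y)\quad\text{and datum}\quad\frac{b(\rho y)}{\mu\rho}.
\]
We abbreviate $u^\rho:=u^{1,\rho}$. The embedding $H^1_xH^2_y\hookrightarrow C^{1/2}_x(C^{1,1/2}_y)$ gives
\begin{equation}\label{eq:f32}
|f|\lesssim\|f\|_{H^1_xH^2_y}\,r^{3/2}\qquad\text{whenever }f|_{\Sigma_0}=0.
\end{equation}

\section{Entropy solutions}\label{sec:entropy}

The tools of this section require neither smallness nor monotonicity.

\subsection{Definition and comparison}

Let $\omega$ be a relatively open subset of $\{x\geq0\}$, let $f$ be locally bounded and let $b=b(y)$ be locally Lipschitz. We also allow $\omega$ to be an open subset of $\R^2$, in which case all boundary terms are omitted.

\begin{defi}
A function $u\in L^\infty_\loc(\omega)$ with $u_y\in L^2_\loc(\omega)$ is an \emph{entropy solution} with data $(f,b)$ if
\begin{equation}\label{eq:E}
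\begin{split}
\iint\Big(-H_x(x,y,u)+u_y\,\p_y\big[\Phi(x,y,u)\big]&-f\,\Phi(x,y,u)\Big)\\
&\leq\int\Big(H(0,y,b^+)+\sup_{s\leq0}H(0,y,s)\Big)\dd y
\end{split}
\end{equation}
for every $C^1$ function $\Phi(x,y,s)$ which is nondecreasing in $s$ and vanishes for $(x,y)$ outside a compact subset of $\omega$. Here $H(x,y,s):=\int_0^st\,\Phi(x,y,t)\dd t$.

An entropy solution in $\Om$ with lateral data $b_0,b_1$ is a function $u\in L^\infty\cap L^2_xH^1_y$ such that $u$ and its image by \eqref{eq:sym} are entropy solutions in $[0,L)\times(-1,1)$, with data $b_0(y)$ and $-b_1(-y)$.
\end{defi}

Take $\Phi=\phi(x,y)S(s-k(y))$, with $\phi\geq0$, $S$ nondecreasing and $S(0)=0$. The supremum in \eqref{eq:E} is attained at $s=-k^-$. Subtracting $H(x,y,k)$ from $H$, we find
\begin{equation}\label{eq:Ek}
\begin{split}
\iint\Big(-\phi_x\int_k^usS(s-k)\dd s+u_y\,\p_y\big[S(u-k)\phi\big]&-fS(u-k)\phi\Big)\\
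&\leq\int\phi(0,y)\int_{k^+}^{b^+}sS(s-k)\dd s\dd y.
\end{split}
\end{equation}
By approximation, this holds for $k\in H^1_\loc$, for Lipschitz $\phi$, and also for $S(s)=\pm s^\pm$. Choose $k=b^+$ and $\phi=(1-x/h)^+\zeta(y)$ with $\zeta\geq0$. For $S(s)=s^+$ and $S(s)=s$ we obtain
\begin{equation}\label{eq:trace}
\lim_{h\to0}\frac1h\int_0^h\!\!\int\zeta\,(u-b^+)^+=0,\qquad
\limsup_{h\to0}\frac1h\int_0^h\!\!\int\zeta\,(u-b^+)^2(2u+b^+)\leq0.
\end{equation}
In particular, $u$ takes the value $b^+$ on any part of $\{x=0\}$ near which $u\geq0$.

\begin{prop}\label{p:basic}
\begin{enumerate}[(i)]
\item If $u,v$ are entropy solutions in $\omega$ and $\phi\geq0$ is Lipschitz with compact support in $\omega$, then
\begin{equation}\label{eq:Kato}
\iint\big(-q\,\phi_x+\p_y(u-v)^+\phi_y\big)\leq\iint(f_u-f_v)^+\phi+\frac12\int\big((b_u^+)^2-(b_v^+)^2\big)^+\phi(0,y)\dd y,
\end{equation}
where $2q:=(u+v)(u-v)^+=\big((u^+)^2-(v^+)^2\big)^+-\big((v^-)^2-(u^-)^2\big)^+$.
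\item A locally bounded sequence of entropy solutions, whose data converge locally uniformly to $(f,b)$, has a subsequence converging in $L^1_\loc(\omega)$ to an entropy solution with data $(f,b)$.
\item Let $f\in L^\infty(\Om)$ and let $b_0,b_1,g_\pm$ be Lipschitz. There is an entropy solution in $\Om$ with these data and with $u(x,\pm1)=g_\pm(x)$. If $f=0$, then $u_x$ is locally bounded from above in $\Om$.
\item A continuous distributional solution with $u_y\in L^2_\loc(\omega)$ and $u^+(0,\cdot)=b^+$ is an entropy solution.
\end{enumerate}
\end{prop}

The proof is postponed to Appendix \ref{sec:app}. By (iv), any Lipschitz function $V$ with $V_{yy}$ bounded is an entropy solution with data $(N(V),V(0,\cdot))$. All our barriers are of this kind.

\begin{coro}[Comparison]\label{c:comp}
Let $u,v\in L^\infty\cap L^2_xH^1_y$ be entropy solutions in $R=(x_1,x_2)\times(y_1,y_2)$. Then
\[
\|(u-v)^+\|_{L^1(R)}\leq C\Big(\|(f_u-f_v)^+\|_{L^1(R)}+\sum_{j=1,2}\int(u-v)^+(x,y_j)\dd x+I_1+I_2\Big),
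\]
where $C$ depends only on $y_2-y_1$ and
\[
I_1:=\limsup_{h\to0}\frac1h\int_{x_1}^{x_1+h}\!\!\int\big((u^+)^2-(v^+)^2\big)^+,\qquad
I_2:=\limsup_{h\to0}\frac1h\int_{x_2-h}^{x_2}\int\big((v^-)^2-(u^-)^2\big)^+.
\]
On a lateral side carrying boundary data, $u$ and $v$ may be replaced by these data in $I_j$.
\end{coro}

\begin{proof}
Use \eqref{eq:Kato} with $\phi=\zeta(x)(y-y_1)(y_2-y)$, and integrate by parts in $y$. The function $\zeta$ equals $1$, except in a layer of width $h$ along each side where no datum is used.
\end{proof}

Thus only the positive parts need to be ordered on the left side, and only the negative parts on the right side.

For $\Xi\in\cX$, we extend $\delta_i$ by zero and set $b_i:=y+\delta_i$ and $g_\pm:=\pm1$. The associated entropy solution is unique. It is a nondecreasing function of $\Xi$, locally Lipschitz with values in $L^1(\Om)$, and it equals the continuous solution when there is one. The barriers $y\pm M(1-y^2)$ give
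\begin{equation}\label{eq:sup}
|u-y|\lesssim\|\Xi\|_\cX\,(1-y^2).
\end{equation}

To propagate information vertically we use the following function. Let $A,\rho>0$, and let $R$ be the rectangle where $|x-x_1|\leq\rho$ and $y$ lies between $y_1$ and $y_2$. If $M_1$ and then $M_2$ are large,
\begin{equation}\label{eq:h}
h:=\Big(\big(|y_2-y|-M_1(x-x_1)^2\big)^+\Big)^{M_2}\quad\text{satisfies}\quad h_{yy}\geq A(|h_x|+h)\text{ in }R.
\end{equation}
It is $C^2$, it vanishes to second order on all the sides of $R$ except $\{y=y_1\}$, and $h(x_1,y)>0$ for $y\neq y_2$.

\subsection{Uniform parabolicity and uniform convergence}

\begin{lem}\label{l:parab}
Let $u$ be an entropy solution such that $c\leq u\leq C$, or $c\leq-u\leq C$, near a point~$P$. If $P\in\{x=0\}$ and $u>0$, assume that $b$ is $C^2$ near $P$. Then, in a smaller neighborhood, $u$ and $u_y$ are H\"older continuous and $u_x,u_{yy}\in L^p$ for all $p<\infty$. For every affine function $\ell(y)$, these norms of $u-\ell$ are bounded by a multiple of
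\[
\|u-\ell\|_{L^\infty}+\|f\|_{L^\infty}+\|b-\ell\|_{C^2}.
\]
The last term is only needed at inflow points, and the constants are uniform under uniform bounds on the data. If $f=0$ and the inflow datum is smooth, then $u$ is smooth.
\end{lem}

\begin{proof}
The function $z=u^2/2$ is a weak solution to $z_x=(z_y/u)_y+f$, which is uniformly parabolic, forward or backward. The side $\{x=0\}$ is the final time if $u<0$. It is the initial time if $u>0$, and the datum is then attained by \eqref{eq:trace}. By the De Giorgi--Nash theorem and the gradient estimate for H\"older coefficients, $u$ and $u_y$ are H\"older continuous. The $L^p$ and Schauder estimates for the linear operator $u\p_x-\p_{yy}$, applied to $u-\ell$, give the rest (see \cite[Chapters III and IV]{LSU}).
\end{proof}

By \eqref{eq:sup}, the same estimates hold for \eqref{eq:main} up to the sides $\{y=\pm1\}$.

\begin{lem}[From $L^1$ to uniform convergence]\label{l:unif}
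Let $u_n$ be entropy solutions in $\omega$ with locally uniformly bounded source terms, and let $V\in C^0(\omega)$.
\begin{enumerate}[(i)]
\item Assume that $u_n$ is locally uniformly bounded from above, that $(u_n-V)^+\to0$ in $L^1_\loc$, and that $(b_n^+-V^+)^+\to0$ locally uniformly on $\{x=0\}$. Then $(u_n-V)^+\to0$ in $L^\infty_\loc(\omega)$.
\item Assume that $u_n$ is locally uniformly bounded from below, that $(V-u_n)^+\to0$ in $L^1_\loc$, and that $(V^+-b_n^+)^+\to0$ locally uniformly on $\{x=0\}$. Then $(V-u_n)^+\to0$ in $L^\infty_\loc(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use De Giorgi's iteration twice, once in each direction of $x$. For (i), fix $P\in\omega$, $k>V(P)$ with $k\neq0$, and $0<\delta<|k|/2$. We show that $u_n\leq k+\delta$ in a fixed neighborhood of $P$ for large $n$. For a level $l\in[k,k+\delta]$, set $w:=(u_n-l)^+$. The flux in \eqref{eq:Ek}, with $S(s)=s^+$, is
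\[
F=w^2(l/2+w/3).
\]

\step{1}{Case $k>0$.} Then $F\geq cw^2$, and the boundary term of \eqref{eq:Ek} vanishes near $P$ for large $n$. Take nested rectangles $R_j$ around $P$ on which $V<k$, decreasing to a fixed neighborhood of $P$. Let $\zeta_j$ be associated cut-off functions and let $l_j:=k+\delta(1-2^{-j})$. Set $m_j:=|R_j\cap\{u_n>l_j\}|$. Testing with $\zeta_j^2\mathbf 1_{x<x_1}$ for almost every $x_1$, we obtain
\[
\operatorname*{ess\,sup}_x\int(\zeta_jw_j)^2\dd y+\iint|\p_y(\zeta_jw_j)|^2\leq C4^jm_j.
\]
The cube of the left-hand side controls $\iint(\zeta_jw_j)^6$. Hence $m_{j+1}\leq C^jm_j^3$ for $j\geq1$. Since $m_1\to0$ as $n\to\infty$, we have $\lim_jm_j=0$ for large $n$.

\step{2}{Case $k<0$.} By Step 1, $u_n\leq|k|/8$ near $P$ for large $n$. Hence $w\leq5|l|/4$ and $F\leq-|l|w^2/12$. We test with $\zeta_j^2\mathbf 1_{x>x_1}$, which produces no boundary term, and conclude in the same way.

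\medskip
For (ii), take $w=(l-u_n)^+$, whose flux is $w^2(l/2-w/3)$. Negative levels are treated first, as in Step 2. This gives $u_n\geq-k/8$ near $P$ when $0<k<V(P)$. Positive levels are then treated as in Step 1, the boundary term being zero because $b_n^+\geq l$.
\end{proof}

\section{Solutions close to the shear flow}\label{sec:flat}

From now on, except for barriers, the datum $b$ is $C^2$ on $\{y\geq0\}$, has the sign of $y$, and satisfies $\lambda:=b'(0^+)>0$. Norms of $b$ are taken on $\{y\geq0\}$. We write $u_n\to u$ when the entropy solutions $u_n$ are locally uniformly bounded and converge in $L^1_\loc$, with $f_n\to f$ locally uniformly and $b_n\to b$ in $C^2_\loc$. We say that $u$ is \emph{$\eps$-flat} if
\[
\|u-y\|_{L^\infty(D_2)}+\|f\|_{L^\infty(D_2)}+\|b-y\|_{C^2(0,2)}\leq\eps.
\]

\subsection{The linear problem}

We recall that a distributional subsolution $z\in L^1_\loc$ of $yz_x-z_{yy}\leq M$ satisfies, for $U\Subset U'$,
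\begin{equation}\label{eq:sub}
\operatorname*{ess\,sup}_Uz\lesssim\|z\|_{L^1(U')}+M.
\end{equation}
Indeed, $z$ is a stationary subsolution for $\p_t+y\p_x-\p_{yy}$, whose fundamental solution is nonnegative and smooth off the diagonal (see \cite{Hor}). It suffices to represent $\zeta z$ by means of this kernel, where $\zeta(t,x,y)$ is a cut-off function.

A \emph{null solution} in $D_\rho$ is a function $w\in L^\infty_\loc(D_\rho)$ such that $yw_x=w_{yy}$ and $w=0$ on $\{x=0,\,y>0\}$.

\begin{lem}\label{l:lin}
\begin{enumerate}[(i)]
\item For every null solution $w$ in $D_{1/2}$, there is $a(w)\in\R$ such that $w-a(w)v_0\in H^1_xH^2_y(D_{1/4})$ and
\[
|a(w)|+\sup_{D_{1/4}}r^{-3/2}|w-a(w)v_0|\lesssim\|w\|_{L^1(D_{1/2})}.
\]
\item Let $w\geq0$, $w\not\equiv0$, satisfy $yw_x-w_{yy}\geq0$ in $[0,X)\times(-1,1)$. If $w-av_0$ is locally in $H^1_xH^2_y$ and vanishes at the origin, then $a>0$.
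\end{enumerate}
\end{lem}

\begin{proof}
(i) By hypoellipticity \cite{Hor} and parabolic regularity, $w$ is smooth away from the origin, with bounds depending on $\sup|w|$. Since $w$ is bounded, cutting off $D_\rho$ in Kato's inequality or in the energy identity creates an error $O(\rho^2)$. Hence $w_y\in L^2_\loc$, and $|w|\mathbf 1_{x>0}$ is a subsolution in $B_{1/2}$, to which \eqref{eq:sub} applies. Let $\chi$ be a cut-off function supported in $D_{1/2}$ and equal to $1$ on $D_{1/4}$. Then $\chi w$ solves the linear problem with null boundary data and a smooth source term vanishing on $\Sigma_0$. We apply (A), where the decomposition is continuous by the closed graph theorem, and then \eqref{eq:f32} to the regular part.

(ii) Suppose that $w(x_1,0)=0$ with $x_1>0$. Then $w_y(x_1,0)=0$. By the strong maximum principle and Hopf's lemma, $w$ vanishes on $\{x\leq x_1,\,y\geq0\}$ and on $\{x\geq x_1,\,y\leq0\}$. It then vanishes on the whole line $\{y=0\}$, and so everywhere, which is excluded. Thus $w>0$ on this line for $x>0$. The strong maximum principle gives $w>0$ outside $\{x=0,\,y\geq0\}$. Since $v_0-y<0$ on $\{x=0,\,y>0\}$, we have $w\geq\eps(v_0-y)$ on $\{r=\rho\}$ and on the inflow side, for some $\rho,\eps>0$. By the weak maximum principle this holds in $D_\rho$. Hence $a\geq\eps$.
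\end{proof}

\subsection{Linearization}

\begin{lem}\label{l:linearize}
Let $\omega=D_1$ or $\omega=B_1$. Let $u_n,\bar u_n$ be entropy solutions converging uniformly to $y$, with source terms bounded in $L^\infty$ and lateral data bounded in $C^2$. Let $t_n>0$. Assume that $d_n:=(\bar u_n-u_n)/t_n$ is bounded in $L^1$, and that
\[
g_n:=(\bar f_n-f_n)/t_n\to g\text{ in }L^1,\quad g\in L^\infty,\qquad(\bar b_n-b_n)/t_n\to\beta\text{ in }C^1.
\]
\begin{enumerate}[(i)]
\item A subsequence of $d_n$ converges in $L^1_\loc(\omega)$ to some $w\in L^\infty_\loc(\omega)$ such that $yw_x-w_{yy}=g$, with $w=\beta$ on the inflow side.
\item Assume moreover that $u_n=y$, $t_n\to0$, $|d_n|\leq1$ and $\|\bar f_n\|_{L^\infty}+\|\bar b_n-y\|_{C^2}=o(t_n)$. Then the convergence is locally uniform in $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $a_n:=(u_n+\bar u_n)/2$, so that $\p_x(a_nd_n)-\p_{yy}d_n=g_n$.

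\step{1}{Compactness.} Away from $\{y=0\}$, the functions $a_n$, $1/a_n$ and $\p_ya_n$ are locally bounded, by Lemma \ref{l:parab}. There $a_nd_n$ solves a linear uniformly parabolic equation in divergence form with bounded coefficients. On a small rectangle, subtract the solution with source term $g_n-g$ and null Cauchy--Dirichlet data, which tends to $0$ in $L^1$. The remainder is locally equicontinuous, up to $\{x=0\}$, by the De Giorgi--Nash theorem.

Next let $\chi_\rho$ be even, with $\chi_\rho(0)=0$ and $\chi_\rho''=\rho^{-1}\mathbf 1_{|y|<\rho}$. Add \eqref{eq:Kato} for $(u_n,\bar u_n)$ and for $(\bar u_n,u_n)$, with $\phi=\zeta(x,y)(2-\chi_\rho(y))$ and $\zeta$ a cut-off function. Since $|\chi_\rho'|\leq1$, we obtain $\iint_{|y|<\rho}\zeta|d_n|\leq C\rho$. Hence a subsequence converges in $L^1_\loc(\omega)$, and the limit solves the linear problem.

\step{2}{Boundedness of the limit.} We have $|\beta(y)|\leq Cy$. Passing to the limit in \eqref{eq:Kato},
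\[
\iint|w|(-y\phi_x-\phi_{yy})\leq\iint|g|\phi+C\int y^2\phi(0,y)\dd y.
\]
Thus \eqref{eq:sub} applies in $B_1$ to $z=(|w|-Cy)\mathbf 1_{x>0}$ if $\omega=D_1$, and to $z=|w|$ if $\omega=B_1$.

\step{3}{Uniform convergence.} In case (ii), $w$ is continuous by hypoellipticity and Lemma \ref{l:lin}. The convergence is locally uniform away from $\{y=0\}$ by Lemma \ref{l:parab}. Let $P=(x_1,0)$ and $\delta\in(0,1)$. Choose $\rho_1$ such that $|w-w(P)|<\delta/2$ within distance $2\rho_1$ of $P$, and such that this neighborhood avoids the boundary if $P$ is an interior point. In $\omega\cap\{|x-x_1|<\rho_1,\ |y|<\rho\}$, consider
\[
V_\pm:=y+t_n\big(w(P)\pm\Psi\big),\qquad\Psi:=\delta+2(x-x_1)^2/\rho_1^2+\rho^2-y^2.
\]
If $\rho\ll\rho_1$ and $n$ is large, then $\pm N(V_\pm)\geq t_n$, and $V_\pm$ are ordered with $\bar u_n$ on the boundary. When $P$ is the origin and $\omega=D_1$, we use here that $w(P)=0$. By comparison, $|d_n-w(P)|\leq\Psi$, which is at most $2\delta$ near $P$.
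\end{proof}

\subsection{Nondegenerate points}

\begin{defi}
An interior point $P$ is \emph{nondegenerate} for $u$ if $u\geq c>0$ near $P$, or $u\leq-c<0$ near $P$, or
\[
u(P+(x,y))=my+o(r)\qquad\text{for some }m>0.
\]
A boundary point $(0,y)$ with $y\neq0$ is nondegenerate if $\operatorname{sgn}(y)\,u\geq c>0$ near this point.
\end{defi}

\begin{lem}\label{l:epsreg}
Let $u$ be an entropy solution in $B_1$ with $|u-y|+|f|\leq\eps\ll1$. Then all the points of $B_{1/2}$ are nondegenerate, $u$ and $u_y$ are continuous in $B_{1/2}$, and for all $p<4$,
\[
\|u_y-1\|_{L^\infty(B_{1/2})}+\|u_{yy}\|_{L^p(B_{1/2})}\leq C_p\,\eps.
\]
\end{lem}

\begin{proof}
A solution to $yw_x=w_{yy}$ in $B_1$ with $|w|\leq1$ satisfies $|w-w(0)-w_y(0)y|\lesssim r^2$ in $B_{1/2}$. By Lemma \ref{l:linearize} (ii) and a contradiction argument, there are small constants $\vartheta,\delta>0$ with the following property. If $|u-y|\leq t\ll1$ and $|f|\leq\delta t$ in $B_1$, there are $m,y_*$ with $|m-1|+|y_*|\lesssim t$ and
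\[
|u-m(y-y_*)|\leq\tfrac12\,t\,\vartheta^{7/4}\quad\text{in }B_{2\vartheta}.
\]
After a vertical translation by $y_*$, the function $u^{m,\vartheta}$ satisfies the same assumptions with $t\vartheta^{3/4}$ in place of $t$. We iterate, starting from each point of the horizontal axis. This yields functions $m(x)=1+O(\eps)$ and $\gamma(x)=O(\eps)$ such that, for $\rho\leq1/4$,
\[
|u(x',y)-m(x)(y-\gamma(x))|\lesssim\eps\rho^{7/4}\qquad\text{when }|x'-x|\leq\rho^3,\ |y-\gamma(x)|\leq\rho.
\]
In particular $m$ and $\gamma$ are continuous. Apply Lemma \ref{l:parab}, after rescaling, on boxes of size comparable to $\rho^3\times\rho$ at vertical distance $\rho$ from the graph of $\gamma$. On such a box $|u_y-m|\lesssim\eps\rho^{3/4}$, and the mean value of $|u_{yy}|^p$ is $O(\eps^p\rho^{-p/4})$. Hence $u_y$ is continuous across the graph. The boxes of a given dyadic size have total area $O(\rho)$, and the sum over $\rho$ converges for $p<4$.
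\end{proof}

\begin{coro}[Stability]\label{c:stab}
\begin{enumerate}[(i)]
\item Let $u_n\to u$ and let $P$ be nondegenerate for $u$. There is a neighborhood $U$ of $P$ in which, for large $n$, all points are nondegenerate for $u_n$, and $u_n,\p_yu_n$ are continuous. Moreover $\|\p_yu_n\|_{L^\infty(U)}+\|\p_{yy}u_n\|_{L^p(U)}$ is bounded for each $p<4$.
\item If $u$ is $\eps$-flat with $\eps\ll1$, the same conclusions hold for $u$ in $\{1/2\leq r\leq3/2\}$, with uniform bounds, and $u_y\geq1/2$ there.
\end{enumerate}
\end{coro}

\begin{proof}
In (i), Lemma \ref{l:parab}, or Lemma \ref{l:epsreg} after a translation and a rescaling, applies to $u$ near $P$. So $u$ is continuous there, and $u_n\to u$ uniformly by Lemma \ref{l:unif}. The same lemma then applies to $u_n$. For (ii), cover the annulus by finitely many rectangles to which Lemma \ref{l:parab} or Lemma \ref{l:epsreg} applies.
\end{proof}

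\section{The three behaviors at a critical point}\label{sec:types}

In this section, $u$ is an entropy solution in a relative neighborhood of the origin in $\{x\geq0\}$. We define the types $\pm$ by a condition at a single scale. We then show that this condition implies the behaviors listed in Theorem \ref{thm:large}.

\subsection{A condition which propagates to smaller scales}

Let $\eps_1>0$ be the constant of Lemma \ref{l:step} below. For $0<\eps\leq\eps_1$ and $u$ defined near $\overline{D_1}$, consider the condition
\begin{equation}\label{eq:C}
\pm(u-y)\geq\eps\text{ near }\Gamma,\qquad\pm(b'-1)>\eps\text{ on }[0,1],\qquad\|f\|_{L^\infty(D_1)}<\eps_1\eps.\tag{$C_\pm$}
\end{equation}

\begin{defi}
We say that $u$ is \emph{of type $\pm$} if some rescaling $u^{\mu,\rho}$ satisfies \eqref{eq:C} for some $\eps\in(0,\eps_1]$. We say that $u$ is \emph{of type $0$} if $u=\lambda y+O(r^{5/4})$.
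\end{defi}

The types $\pm$ are open. Indeed, if $u$ satisfies \eqref{eq:C} and $u_n\to u$, then by Lemma \ref{l:unif}, $u_n$ satisfies \eqref{eq:C} for large $n$, with a slightly smaller $\eps$.

We shall use the following inequality. For each $c>0$ and all small enough $\rho$,
\begin{equation}\label{eq:annulus}
cv_0+4y\geq2\rho\qquad\text{in }A_\rho:=\{x\geq0,\ 3\rho/4\leq r\leq2\rho\}.
\end{equation}
It is obvious where $y\geq\rho/2$, and $v_0\gtrsim\rho^{1/2}$ in the rest of $A_\rho$.

\begin{lem}\label{l:step}
There are $\theta,\eps_1\in(0,1/10)$ with the following property. If $u$ satisfies \eqref{eq:C}, then $\pm(u-y)\geq-1$ in $D_1$, and $u^{1\mp4\eps,\theta}$ satisfies \eqref{eq:C} with the same $\eps$.
\end{lem}

\begin{proof}
Let $c:=1/\sup_{D_2}v_0$ and fix $\theta$ such that \eqref{eq:annulus} holds with $\rho=\theta$. Fix $\tau\in(0,1)$ such that $c|v_0(x+\tau,y)-v_0(x,y)|\leq\theta/16$ in $D_1$. The function
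\[
\Psi:=cv_0(x+\tau,y)-\frac\theta8(2-y^2)
\]
is smooth on $\overline{D_1}$. It satisfies $|\Psi|\leq1$, $\Psi(0,y)<0$ for $y\geq0$, and $\Psi+4y\geq3\theta/2$ in $A_\theta$. Moreover
\[
N(y\pm\eps\Psi)=\mp\eps\theta/4+\eps^2\Psi\Psi_x.
\]
If $\eps_1$ is small, then on $\{x=0\}$ we have $(y+\eps\Psi)^+\leq y^+\leq(y-\eps\Psi)^+$, and comparison gives $\pm(u-y)\geq\eps\Psi$ in $D_1$. With $\mu:=1\mp4\eps$, we obtain
\[
\pm(u-\mu y)\geq\eps(\Psi+4y)\geq\eps\mu\theta\quad\text{in }A_\theta.
\]
This is the first condition of \eqref{eq:C} for $u^{\mu,\theta}$. The other two follow from $\pm(1/\mu-1)>0$ and $\theta/\mu\leq1$.
\end{proof}

Iterating, a solution of type $\pm$ has rescalings $u^{\mu_k,\rho_k}$ satisfying \eqref{eq:C}, with
\begin{equation}\label{eq:iter}
\mu_k=(1\mp4\eps)^k\mu,\qquad\rho_k=\theta^k\rho.
\end{equation}
In particular, the type only depends on the germ of $u$ at the origin.

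\begin{lem}[Trichotomy for flat solutions]\label{l:flat}
If $u$ is $\eps$-flat with $\eps\ll1$, then either $u$ is of type $+$ or $-$, or $|u-\lambda y|\lesssim\eps\,r^{5/4}$ in $D_2$.
\end{lem}

\begin{proof}
Replacing $u$ by $u^{\lambda,1}$, we may assume that $\lambda=1$. It suffices to find $\vartheta,\delta>0$ such that the following holds. If $u$ is not of type $\pm$, and if $|u-y|\leq t\leq\delta$ and $|f|+|b''|\leq\delta t$ in $D_1$, then
\[
|u-y|\leq t\,\vartheta^{5/4}\quad\text{in }D_\vartheta.
\]
Indeed, $u^\vartheta$ then satisfies the same assumptions with $t\vartheta^{1/4}$, and one can iterate.

Suppose that this fails along a sequence $\delta_n\to0$. By Lemma \ref{l:linearize} (ii), we may assume that $d_n:=(u_n-y)/t_n$ converges locally uniformly to a null solution $w$ with $|w|\leq1$. If $a(w)=0$, then $|w|\leq C\vartheta^{3/2}$ in $D_\vartheta$ by Lemma \ref{l:lin}. This is a contradiction if $\vartheta$ was chosen small enough.

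Suppose now that $\pm a(w)>0$. By \eqref{eq:annulus}, there is $\rho>0$ such that $\pm d_n+4y\geq3\rho/2$ in $A_\rho$ for large $n$. With $\mu_n:=1\mp4t_n$, we get $\pm(u_n-\mu_ny)\geq t_n\mu_n\rho$ in $A_\rho$. Since $f_n$ and $b_n'-1$ are $o(t_n)$, the function $u_n^{\mu_n,\rho}$ satisfies \eqref{eq:C} with $\eps=t_n$. This is again a contradiction.
\end{proof}

\subsection{Blocked inflow}

Every bounded entropy solution in $D_1$ satisfies
\begin{equation}\label{eq:upper}
u\leq Cr,
\end{equation}
where $C$ depends only on $\sup u$, $\|f\|_{L^\infty}$ and $\|b\|_{C^1}$. Indeed, for $0<\rho\leq1$, the positive function $V:=A(\rho+y^2/\rho+x/\rho^2)$ satisfies $V\geq2A|y|$ and $N(V)\geq A(A-2)/\rho$. So $u\leq V$ for large $A$, and we take $\rho=r$.

\begin{prop}\label{p:blocked}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item $u$ is of type $-$.
\item There are $\rho_k\to0$ and $\mu_k\to\infty$ such that $u^{\mu_k,\rho_k}\leq-1$ on $(0,1)\times\{-1\}$.
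\item $u\leq-c$ near the origin, for some $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:iter}, (a) implies (b). If (c) holds, then $u^{2\lambda,\rho}$ satisfies $(C_-)$ for small $\rho$, which gives (a).

Assume (b), and set $u_k:=u^{\mu_k,\rho_k}$. Since $u$ is bounded, $\mu_k\rho_k^3\to0$. By \eqref{eq:upper}, the functions $u_k$, $b_k^+$ and $|f_k|$ are bounded from above in $D_1$ by $\delta_k:=C\mu_k^{-2/3}\to0$. The function
\[
V:=-\tfrac18(1-x)(1-y)^2
\]
satisfies $-1/2\leq V\leq0$ and $N(V+\delta_k)\geq0$ in $D_1$, and it vanishes on the top and right sides. Corollary \ref{c:comp} gives $\|(u_k-V-\delta_k)^+\|_{L^1(D_1)}\lesssim\delta_k$. By Lemma \ref{l:unif} (i), $(u_k-V)^+\to0$ uniformly near the origin. Since $V(0,0)<0$, we obtain (c).
\end{proof}

\subsection{The cusp}

For $y<0$, $K>0$ and $|\sigma|\leq1$, define
\[
W_{K,\sigma}(x,y):=x\Big(\frac6{y^2}+\sigma\Big)-K|y|^3-\sigma|y|^{7/2},\qquad W_K:=W_{K,0}.
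\]
A direct computation gives $N(W_{K,\sigma})=\sigma E$, where
\[
E=x\Big(\frac{12}{y^2}+\sigma\Big)+\frac{11}4|y|^{3/2}-K|y|^3-\sigma|y|^{7/2}.
\]
Using $x^{1/2}\leq x/y^2+y^2/4$, we find
\begin{equation}\label{eq:W}
E\geq x^{1/2}+|y|^{3/2}\geq r^{3/2}\qquad\text{if }|y|\leq2\text{ and }K|y|^{3/2}+|\sigma|y^2\leq\tfrac12.
\end{equation}

\subsubsection{Upper and lower bounds}

\begin{lem}\label{l:upperW}
Let $0\leq\sigma\leq1$, $\rho\leq1$ and $K\rho^{3/2}+\sigma\rho^2\leq1/2$. Let $u$ be an entropy solution in $R=[0,X)\times(-\rho,0)$ with $|f|\leq\sigma r^{3/2}$, such that either $u$ is bounded or $u\leq6x/y^2$. If $u\leq W_{K,\sigma}$ on the bottom side and $W_{K,\sigma}>0$ on the right side, then $u\leq W_{K,\sigma}$ in $R$.
\end{lem}

\begin{proof}
Use \eqref{eq:W} and Corollary \ref{c:comp} in $(0,X)\times(-\rho,-\xi)$. The contribution of the top side tends to $0$ with $\xi$.
\end{proof}

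\begin{lem}\label{l:pos}
Let $v\geq0$ be an entropy solution in $\{x\geq0\}$ with $f=0$ and $b=\lambda y$. Then $v$ is locally bounded from below by positive constants in $\{x>0\}$, and $v\geq cr$ where $y\geq-x^{1/3}$. These bounds depend only on a lower bound for $\lambda$. Moreover $v$ is of type $+$.
\end{lem}

\begin{proof}
With $X:=\lambda/20$, the function $\lambda(1-x/X)\cos^2(\pi(y-2)/2)$ is a subsolution in $(0,X)\times(1,3)$. It lies below $v$, and below every $v^\rho$, by comparison. Hence $v\geq cy$ where $x\leq cy^3$. If $h$ is given by \eqref{eq:h}, then $N(\eps h)\leq0$ for small $\eps$. Comparison with $\eps h$ carries the lower bound along each vertical line in $\{x>0\}$. By scaling, $v\geq cr$ where $y\geq-x^{1/3}$.

Finally let $\mu$ be small. Near $\Gamma$, we have $v^{\mu,1}\gtrsim\mu^{-2/3}$ where $y\geq-\mu^{1/3}/2$, and $v^{\mu,1}\geq0$ elsewhere. So $v^{\mu,1}$ satisfies $(C_+)$ with $\eps=\mu^{1/3}/2$.
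\end{proof}

\begin{prop}\label{p:lower}
Let $u_n\to u$, where $u$ is of type $+$ and $|f_n|\lesssim r^{3/2}$. There are $c,C,\rho_0>0$ such that, for all large $n$, in $D_{\rho_0}$,
\begin{equation}\label{eq:lower}
u_n\geq cr\quad\text{for }y\geq0,\qquad u_n\geq\frac{cx}{r^2}-Cr^3\quad\text{for }y<0.
\end{equation}
\end{prop}

\begin{proof}
\step{1}{Blow-up.} For large $n$, the $u_n$ satisfy $(C_+)$ with the same $\mu,\rho,\eps$. By Lemma \ref{l:step} and \eqref{eq:iter}, $u_n\geq-2\mu_k\rho_k$ in $D_{s_k}$ for large $k$, where $s_k:=\mu_k^{1/3}\rho_k$. The sequence $s_k$ is geometric and $\mu_k\to0$. Hence $u_n^-=o(r)$, uniformly in $n$.

Together with \eqref{eq:upper} and Proposition \ref{p:basic} (ii), this shows that every sequence $u_{n_j}^{\rho_j}$ with $\rho_j\to0$ has a subsequence converging to a solution as in Lemma \ref{l:pos}. By Lemma \ref{l:unif} (ii), we obtain $u_n\geq c_0r$ for $y\geq0$ and small $r$. We also obtain the following. Given $A,\sigma\in(0,1)$, there is $\rho>0$ such that, for all large $n$, the function $v:=u_n^\rho$ satisfies in $D_2$
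\[
|f_v|\leq\sigma r^{3/2},\qquad v\geq-\sigma,\qquad v(x,0)\geq c_0x^{1/3},\qquad v>0\text{ near }\{A/8\}\times[-1,0].
\]

\step{2}{A sequence of barriers.} Let $\tau>0$ be small, $A:=(c_0/6)^{3/2}\tau^3$ and $\sigma:=A/4$. Set
\[
Y_j:=8^{-j},\qquad\tau_j:=32^{-j}\tau,\qquad X_0:=A/8,\qquad X_j:=AY_j^5\quad(j\geq1).
\]
Let $K_0:=2A$ and $K_j:=K_{j-1}+C_*A\tau4^{-j}$, where $C_*$ is a large absolute constant. For small $\tau$ we have $K_j\leq3A$. We claim that
\[
v\geq V_j:=W_{K_j,-\sigma}(x,y-\tau_j)\qquad\text{in }R_j:=(0,X_j)\times(-Y_j,0).
\]
By \eqref{eq:W}, $N(V_j)\leq f_v$. On the left side, $V_j<0$. On the top side, $V_j\leq6x/\tau_j^2\leq c_0x^{1/3}$ by the choice of $A$. It remains to check that $V_j\leq v$ on the bottom side and that $v\geq0$ near the right side.

For $j=0$, we have $V_0\leq-\sigma$ on the bottom side, and both facts follow from Step 1. Let $j\geq1$ and assume the claim for $j-1$. Note that
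\begin{equation}\label{eq:Vj}
V_i\geq5x\xi^{-2}-3A\xi^3\quad\text{in }R_i,\qquad\text{where }\xi:=|y|+\tau_i.
\end{equation}
Since $\tau_{j-1}\leq8\tau Y_j$, this gives $v\geq V_{j-1}>0$ near the right side of $R_j$. For $x\leq X_j$ and $Y_j\leq|y|\leq2Y_j$, we have $|\p_yW_{K_{j-1},-\sigma}|\leq CAY_j^2$ with $C$ absolute. Hence, on the bottom side of $R_j$,
\[
V_j-V_{j-1}\leq CAY_j^2\tau_{j-1}-(K_j-K_{j-1})Y_j^3=(32C-C_*)A\tau4^{-j}Y_j^3\leq0.
\]
This proves the claim.

\step{3}{Conclusion.} For $(x,y)\in R_0$, let $j$ be the largest index with $(x,y)\in R_j$. Then $x\geq X_{j+1}$ or $|y|\geq Y_{j+1}$, so that $|y|+\tau_j\leq Cr$. The second inequality of \eqref{eq:lower} follows from \eqref{eq:Vj}.
\end{proof}

Propositions \ref{p:blocked} and \ref{p:lower} (with a constant sequence) show that, when $|f|\lesssim r^{3/2}$, the three types are mutually exclusive.

\subsubsection{Convergence to the explicit profile}

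\begin{lem}[A Liouville property]\label{l:Liouville}
Let $v$ be an entropy solution with $f=0$ in $\{x\geq0,\,y<0\}$. If $cx/y^2-C|y|^3\leq v\leq W_{K_0}$ for some $c,C,K_0>0$, then $v=W_K$ for some $K\geq K_0$.
\end{lem}

\begin{proof}
\step{1}{If $v\leq W:=W_K$ and $v\not\equiv W$, then $W-v$ is locally bounded from below by positive constants.}
Let $Z$ be the set of points near which such a bound holds. Choose an interior point where $v<W$ and which is a Lebesgue point of $v$ for parabolic rectangles. The parabolic rescalings of $v$ at this point are entropy solutions converging in $L^1_\loc$ to a constant. They converge locally uniformly by Lemma \ref{l:unif}, so $Z\neq\emptyset$. We have
\[
N(W-\eps h)=\eps\,(h_{yy}-Wh_x-W_xh+\eps hh_x).
\]
With $h$ given by \eqref{eq:h}, comparison shows that $Z\cap\{x>0\}$ is a union of vertical half-lines. Now take $h=e^{\mp Mx}\cos(\pi(y-y_1)/2\rho)$, with $M$ large, on a thin rectangle $\{|y-y_1|<\rho\}$ where $\pm W\geq c'>0$. Comparison shows that $Z$ propagates horizontally, to the right where $W>0$, and to the left, up to $\{x=0\}$, where $W<0$. Since $W>0$ for $x>0$ and small $|y|$, and $W<0$ for large $|y|$, the set $Z$ is the whole quadrant.

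\step{2}{Behavior at infinity.} Let $K\in[K_0,C]$ be the largest number such that $v\leq W_K$. The assumptions are invariant under $v\mapsto v^{\rho^2,\rho}$. Let $v_n:=v^{\rho_n^2,\rho_n}\to v_\infty$, where $\rho_n\to\infty$. Suppose that $v_\infty\not\equiv W_K$. By Step 1 and Lemma \ref{l:unif}, there is $\eps\in(0,K)$ such that $v_n\leq W_{K+\eps}$ on $(0,K)\times\{-1\}$ for large $n$. The proof of Lemma \ref{l:upperW}, which needs no restriction on $K$ when $\sigma=0$, extends this inequality to $(0,K)\times(-1,0)$. Scaling back, $v\leq W_{K+\eps}$ everywhere, a contradiction. Hence $v_n\to W_K$, locally uniformly by Lemma \ref{l:unif}.

\step{3}{Lower bound.} Fix $X>C/c$ and $\eps>0$. For large $n$, $v_n\geq W_{K+\eps}$ on $(0,X)\times\{-1\}$. For $\tau>0$, compare $v_n$ with $W_{K+\eps}(x,y-\tau)$ in $(0,X)\times(-1,-\xi)$. The assumed lower bound shows that $v_n>0$ near the right side, and that the two functions are ordered on the top side when $\xi\ll\tau$. Letting $\xi\to0$ and then $\tau\to0$, we get $v_n\geq W_{K+\eps}$ in $(0,X)\times(-1,0)$. Thus $v\geq W_{K+\eps}$ everywhere, for all $\eps>0$.
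\end{proof}

\begin{prop}\label{p:cusp}
Consider a family of entropy solutions in $D_{\rho_0}$ with $|f|\leq\sigma r^{3/2}$, $\sigma\leq1$, and with $b$ bounded in $C^2$. Assume that they satisfy \eqref{eq:upper}, \eqref{eq:lower}, and $u\leq W_{K_0,\sigma}$ for $y<0$, with common constants. Then there is $\rho_1>0$ such that each member $u$ of the family has the following properties:
\begin{itemize}
\item all the points of $D_{\rho_1}\setminus\{0\}$ are nondegenerate;
\item $u_y\in L^\infty(D_{\rho_1})$ and $u_{yy}\in L^p(D_{\rho_1})$ for all $p<4$;
\item \eqref{eq:profile} holds for some $K>0$.
\end{itemize}
\end{prop}

\begin{proof}
\step{1}{Regularity.} To a point $P=(x,y)$ we associate $\rho:=r(P)$ and
\[
\mu:=1\ \text{ if }y\geq0,\qquad\mu:=\max(x/\rho^3,\rho^2)\ \text{ if }y<0.
\]
Then $\rho^2\leq\mu\leq1$, and $u^{\mu,\rho}$ has a source term $O(\rho^{1/2})$ on bounded sets. Let $\widetilde P:=(x/(\mu\rho^3),y/\rho)$. Consider a sequence $u_n$ in the family and points $P_n\to0$. After extraction, one of two cases occurs.
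\begin{itemize}
\item If $\mu_n/\rho_n^2\to\infty$, then $u_n^{\mu_n,\rho_n}$ lies between two positive constants in a neighborhood of $\widetilde P_n$ of fixed size. The lower bound is \eqref{eq:lower}. The upper bound is \eqref{eq:upper} if $\mu_n$ stays away from $0$. If $\mu_n\to0$, then $\widetilde P_n=(1,-1)$ and we use $u_n\leq W_{K_0,\sigma}$. Thus Lemma \ref{l:parab} applies.
\item If $\mu_n/\rho_n^2$ is bounded, then $\widetilde P_n\in[0,1]\times\{-1\}$. By Lemma \ref{l:Liouville}, a subsequence of $u_n^{\mu_n,\rho_n}$ converges to some $W_K$. Since $\p_yW_K>0$ and $W_K(0,\cdot)<0$, all points are nondegenerate for $W_K$. Thus Corollary \ref{c:stab} applies.
\end{itemize}
By contradiction, there is $\rho_1$ such that every $P\in D_{\rho_1}\setminus\{0\}$ is nondegenerate, and $u^{\mu,\rho}$ satisfies uniform estimates in a neighborhood of $\widetilde P$ of fixed size. On the region where $\rho$ and $\mu$ have given dyadic sizes, this yields $|u_y|\lesssim\mu$ and $\iint|u_{yy}|^p\lesssim\mu^{p+1}\rho^{4-p}$. The sum converges for $p<4$.

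\step{2}{Uniqueness of the limit.} By Lemmas \ref{l:Liouville} and \ref{l:unif}, each sequence $\rho_n\to0$ has a subsequence along which $u^{\rho_n^2,\rho_n}$ converges locally uniformly to some $W_K$. Let $0<K'<K$. For large $n$, Lemma \ref{l:upperW} gives $u\leq W_{K',\sigma}$ in $(0,K\rho_n^5)\times(-\rho_n,0)$. Any other limit $W_{\widetilde K}$ therefore satisfies $\widetilde K\geq K$. By symmetry, $\widetilde K=K$.
\end{proof}

\section{Increasing data and their perturbations}\label{sec:mono}

We first study solutions with $f=0$ and increasing data. This is needed even for Theorem \ref{thm:small}, because solutions far from the shear flow appear as blow-up limits of small ones. We make the following assumption, where $L>0$ is arbitrary.

\begin{itemize}
\item[(M)] The function $u$ is an entropy solution in $\Om$ with $f=0$. The lateral data $b_0=b$ and $b_1$ are Lipschitz, with $b_i'\geq c>0$. Near $\{y=\pm1\}$, $u$ is continuous. Its traces $g_\pm$ are Lipschitz, $\pm g_\pm>0$, and $\pm\big(g_\pm(x)-u(x,\pm(1-s))\big)\geq cs$ for small $s>0$.
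\end{itemize}
It holds for $\Xi\in\cC$, by \eqref{eq:sup} and comparison with $1-c(1-y)$ and $-1+c(1+y)$.

\subsection{Interior regularity}

\begin{prop}\label{p:interior}
Under \textup{(M)}, $u$ is locally Lipschitz in $\Om$, and $u_y$ is continuous and positive. In particular, all interior points are nondegenerate.
\end{prop}

\begin{proof}
We combine a vertical translation with a variant of the homogeneity argument of B\'enilan and Crandall \cite{BC}. Let $\varphi(x):=x(L-x)$ and $X(x):=x+t\varphi(x)$, with $0\leq t\leq\kappa s$ and $s,\kappa$ small. In $(0,L)\times(-1,1-s)$, set
\[
v(x,y):=\frac{u(X(x),y+s)}{X'(x)}.
\]
Apply \eqref{eq:E} to $u$ with the test function whose value at $(X(x),y+s,z)$ is $\Phi(x,y,z/X')/X'^2$. This shows that $v$ is an entropy solution with source term $-v^2X''/X'\geq0$ and lateral data $b_i(y+s)/X'$. If $\kappa$ is small, (M) shows that the data of $v$ are above those of $u$ on the four sides. Hence $v\geq u$. Letting $s\to0$ with $t=0$ and with $t=\kappa s$, we get
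\[
u_y\geq0,\qquad u_y+\kappa(\varphi u_x-\varphi'u)\geq0.
\]
By Proposition \ref{p:basic} (iii) and uniqueness, $u_x$ is locally bounded from above. So $|u_x|\lesssim1+u_y$ locally, and $u\in H^1_\loc$. The equation gives $|u_{yy}|\lesssim1+u_y$. Since $\int u_y\dd y$ is bounded, Gr\"onwall's lemma shows that $u_y$ is locally bounded. Hence so are $u_x$ and $u_{yy}$, and $u_y$ is continuous by interpolation.

Each vertical line contains a point $(x_1,y_1)$ where $u_y>0$, because $g_-<g_+$. Let $h$ be given by \eqref{eq:h}, with $A$ large. Since $u$ is locally Lipschitz, $u+\eps sh$ is an admissible barrier, and it is a subsolution for small $\eps s$. For a fixed small $\eps$ and all small $s$, comparison gives $u(x,y+s)\geq u+\eps sh$. Thus $u_y\geq\eps h$, and $u_y>0$ on the whole line.
\end{proof}

\subsection{Classification at the critical point}

\begin{prop}\label{p:mono}
Under \textup{(M)}, either $u$ is of type $-$, or $u$ is of type $0$ or $+$ and all the points of $[0,L)\times(-1,1)$ other than the origin are nondegenerate.
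\end{prop}

\begin{proof}
Assume that $u$ is not of type $-$.

\step{1}{The trace.} By \eqref{eq:Ek} with $k=0$ and $S(s)=\pm s^\pm$, the functions $x\mapsto\int(u^\pm)^3\zeta(y)\dd y$ have bounded variation near $x=0$. Since $u$ is increasing in $y$, Helly's theorem shows that $u(x,\cdot)$ converges as $x\to0$ to a nondecreasing function $T$, at each point of continuity of $T$. If $T(y_1)<0$ at such a point $y_1>0$, then $u\leq T(y_1)/2$ near the origin, which is excluded by Proposition \ref{p:blocked}. So $T\geq0$ on $(0,1)$, and $T=b$ there by \eqref{eq:trace}. By monotonicity, the points of $\Sigma_0$ are nondegenerate.

By Lemma \ref{l:upperW}, $u\leq W_K$ in $\{y<0\}$ for some small $K>0$. So the points of $\{0\}\times(-1,0)$ are nondegenerate, and $u$ is smooth near them.

\step{2}{Two scale-invariant measures have finite mass.} Let $p:=u_x$. For small $h>0$, set $u_h:=u(\cdot+h,\cdot)$, $d:=u_h-u$ and $a:=(u_h+u)/2$. By \eqref{eq:Kato},
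\[
\pi_h:=\p_{yy}d^+-\p_x(ad^+)
\]
is a nonnegative measure in the interior. Let $\phi\geq0$ be a cut-off function equal to $1$ near the origin. Then
\[
\int\phi\dd\pi_h+\frac12\int_{x=0}\big((T^-)^2-(u_h^-)^2\big)^+\phi
=\iint d^+(a\phi_x+\phi_{yy})+\frac12\int_{x=0}\big((u_h^+)^2-(b^+)^2\big)^+\phi.
\]
The first term on the right is $O(h)$, since $p$ is integrable near the support of $\nabla\phi$. So is the second one. To see this, apply \eqref{eq:Kato}, with the test function $\phi(0,y)\mathbf 1_{x<h}$, to $u$ and to smooth functions $k(y)\geq b^+$ converging uniformly to $b^+$ with $\|k''\|_{L^1}$ bounded.

Divide by $h$ and let $h\to0$. For $y<0$ we have $(u_h^2-T^2)/2h\to Tp=T''$ on $\{x=0\}$. Hence the nonnegative measure $\pi:=\p_{yy}p^+-\p_x(up^+)$ on $\{x>0\}$ has finite mass near the origin, and $(T'')^-$ is integrable near $0^-$. Consequently $T'(y)$ has a limit $m\in[0,\infty]$ as $y\to0^-$.

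\step{3}{Linear growth.} We use an estimate of Herrero and Pierre \cite{HP}. Let $\zeta$ be a probability density on $(-2\rho,-\rho)$, the fourth power of a cut-off function, with $\int(\zeta'')^2/\zeta\lesssim\rho^{-4}$. The equation gives $\frac{\mathrm d}{\mathrm dx}\int u^2\zeta=2\int u\zeta''$. So $(\int u^2\zeta\dd y)^{1/2}$ is $C\rho^{-2}$-Lipschitz in $x$. Using monotonicity and $u\leq6x/y^2$, we infer
\begin{equation}\label{eq:HP}
u^-(x,-\rho)\leq|T(-2\rho)|+\frac{Cx}{\rho^2},\qquad u^-(x,-2\rho)\geq|T(-\rho)|-\frac{Cx}{\rho^2}.
\end{equation}
Suppose that $T(0^-)<0$ or $m=\infty$. Then $\mu:=c|T(-\rho)|/\rho\to\infty$ as $\rho\to0$. If $c$ is small, the second inequality gives $u^{\mu,2\rho}\leq-1$ on $(0,1)\times\{-1\}$. This is excluded by Proposition \ref{p:blocked}.

Hence $T(y)=my+o(y)$ as $y\to0^-$, with $m<\infty$, and $T''$ is integrable near $0^-$. The first inequality of \eqref{eq:HP} with $\rho=r$, together with monotonicity and \eqref{eq:upper}, gives $|u|\lesssim r$. Thus $u_n:=u^{\rho_n}\to v$ in $\{x\geq0\}$ along some sequence $\rho_n\to0$. The limit has data $(0,\lambda y)$, is nondecreasing in $y$, and satisfies $|v|\lesssim r$.

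If $m=0$, then \eqref{eq:HP} gives $v^-\leq Cx/y^2$ for $y<0$. Letting $y\to-\infty$ and using monotonicity, we get $v\geq0$. By Lemma \ref{l:pos} and openness, $u$ is of type $+$.

\step{4}{Case $m>0$.} Let $p_n,\pi_n,T_n$ be associated with $u_n$. The masses of $\pi$ and of $|T''|\dd y$ are invariant under the scaling. By Steps 2 and 3, $\pi_n$ and $|T_n''|\mathbf 1_{y<0}\dd y$ therefore tend to $0$ on compact sets avoiding the origin. Since $\p_x(up)=\p_{yy}p$, we have $\p_{yy}|p|-\p_x(u|p|)=2\pi$. Hence, for each $C^2$ function $\Phi$ with compact support in $\{x>0\}\cup\{x=0,\,y<0\}$,
\begin{equation}\label{eq:defect}
\iint|p_n|\,(u_n\Phi_x+\Phi_{yy})=2\int\Phi\dd\pi_n+\int_{y<0}|T_n''|\,\Phi(0,y)\dd y\longrightarrow0.
\end{equation}
By \eqref{eq:HP}, there is $\alpha\in(0,m/16)$ such that $u_n\leq-m/4$ in $(0,\alpha)\times(-3,-1)$ for large $n$. Take $\Phi=(\psi^+)^3$ with $\psi:=\alpha(1-(y+2)^2)-x$. Then $u_n\Phi_x+\Phi_{yy}\geq\frac{3m}8(\psi^+)^2$. So $p_n\to0$ in $L^1$ on $(0,\alpha/2)\times(-5/2,-3/2)$.

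Next take $\Phi=\chi(y)h$. Here $h$ is given by \eqref{eq:h} on a rectangle of $\{0<x<\alpha/2\}$, with $y_1=-2$ and $y_2$ arbitrary. The function $\chi$ vanishes near $-2$ and equals $1$ for $|y+2|\geq1/2$. Then \eqref{eq:defect} shows that $p_n\to0$ in $L^1_\loc((0,\alpha/2)\times\R)$.

In this strip, $v$ is therefore independent of $x$, hence affine in $y$. Since $|v|\lesssim r$ and $v_y\geq0$, \eqref{eq:trace} gives $v=\lambda y$. By Lemma \ref{l:unif}, some rescaling of $u$ is as flat as we wish, and Lemma \ref{l:flat} concludes the proof.
\end{proof}

\subsection{Perturbation of the data}

\begin{prop}\label{p:perturb}
Each $\Xi^*\in\cC$ has an open neighborhood in $\cX$ in which $1+\delta_i'>0$ and the following holds. The entropy solution is of type $-$, $0$ or $+$. In the last two cases, all the points of $[0,2L/3]\times(-1,1)$ other than the origin are nondegenerate, and on this set $u_y\in L^\infty$ and $u_{yy}\in L^p$ for all $p<4$. In the last case, \eqref{eq:profile} holds.
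\end{prop}

\begin{proof}
Let $\Xi_n\to\Xi^*$, so that $u_n\to u^*$. It suffices to prove the conclusions along a subsequence. If $u^*$ is of type $-$, so is $u_n$ for large $n$. Otherwise, Proposition \ref{p:mono}, Corollary \ref{c:stab} and \eqref{eq:sup} give the conclusions outside any fixed neighborhood of the origin.

\step{1}{$u^*$ is of type $+$.} By \eqref{eq:f32}, $|f_n|\leq o(1)\,r^{3/2}$. Lemma \ref{l:upperW}, with $\rho=1$ and a small fixed $K_0=\sigma$, gives $u_n\leq W_{K_0,\sigma}$ for large $n$. We conclude by Propositions \ref{p:lower} and \ref{p:cusp}.

\step{2}{$u^*$ is of type $0$.} Replacing each solution $u$ by $u^{\lambda,1}$, where $\lambda$ is the slope of its own datum, we may assume that all these slopes equal $1$. Fix $\eps$ small enough for Corollary \ref{c:stab} (ii) and Lemma \ref{l:flat}. Choose $\rho_0$ such that $(u^*)^\rho$ is $\eps/2$-flat for all $\rho\leq\rho_0$. By Lemma \ref{l:unif}, $u_n^\rho$ is $\eps$-flat for each fixed $\rho\leq\rho_0$ and large $n$.

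Suppose that $u_n^\rho$ is $\eps$-flat for all $\rho=2^{-j}\rho_0$, $j\geq0$. By Propositions \ref{p:blocked} and \ref{p:lower}, $u_n$ is not of type $\pm$. So it is of type $0$ by Lemma \ref{l:flat}. Corollary \ref{c:stab} (ii) applies on each dyadic annulus, whose contribution to $\iint|\p_{yy}u_n|^p$ is $O(\rho^{4-p})$. The conclusions follow.

Otherwise, let $\rho_n$ be the last of these scales before flatness fails for the first time. Then $\rho_n\to0$, and Corollary \ref{c:stab} (ii) covers the region $\rho_n/2\leq r\leq\rho_0$. After extraction, $u_n^{\rho_n}\to v$ in $\{x\geq0\}$. The limit has data $(0,y)$, and $v^{2^j}$ is $\eps$-flat for all $j\geq0$.

If $v$ were not of type $\pm$, Lemma \ref{l:flat} would give $|v-y|\lesssim2^{-j/4}r^{5/4}$ in $D_{2^j}$ for all $j$, hence $v=y$. By Lemma \ref{l:unif}, $u_n^{\rho_n/2}$ would then be $\eps$-flat for large $n$, a contradiction. If $v$ is of type $-$, so is $u_n$ for large $n$.

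Assume finally that $v$ is of type $+$. By Corollary \ref{c:stab} (ii) and Lemma \ref{l:parab}, $v$ satisfies (M) in $(0,1)\times(-1,1)$, with $b_1=v(1,\cdot)$. By Proposition \ref{p:mono}, all the points of $D_1\setminus\{0\}$ are nondegenerate for $v$. Corollary \ref{c:stab} (i) and the argument of Step 1 then apply to the sequence $u_n^{\rho_n}$, and cover the remaining region $r\leq\rho_n/2$.
\end{proof}

We define $\cO$ as the union of these neighborhoods, reduced so that the conclusions also hold at $P_1$.

\section{The threshold between the cusp and the blocked inflow}\label{sec:threshold}

To describe the data of type $0$, we show that the difference of two solutions of type $0$ cannot contain the mode $v_0$.

\subsection{Differences of flat solutions}

For two solutions $u,\bar u$, set $d:=\bar u-u$ and
\[
[d]_\rho:=\frac{\|d\|_{L^1(D_\rho)}}{\|v_0\|_{L^1(D_\rho)}},\qquad
G(\rho):=\rho^{-5/2}\|\bar f-f\|_{L^1(D_\rho)}+\rho^{1/2}\|\bar b'-b'\|_{L^\infty(0,\rho)}.
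\]

\begin{lem}\label{l:diff}
There is $C_1\geq1$ such that, for all $\vartheta\in(0,1/4)$ and $\kappa>0$, there is $\eps>0$ with the following property. If $u^\rho$ and $\bar u^\rho$ are $\eps$-flat, there is $a'\in\R$ such that, for all $a\in\R$,
\begin{equation}\label{eq:diff}
|a'-a|+\vartheta^{-1}[d-a'v_0]_{\vartheta\rho}\leq C_1[d-av_0]_\rho+\kappa[d]_\rho+\eps^{-1}G(\rho).
\end{equation}
\end{lem}

\begin{proof}
By scaling we take $\rho=1$. For every $\kappa'>0$ there is $\eps'>0$ such that, for $\eps'$-flat solutions, some null solution $w$ satisfies
\[
[d-w]_{1/2}\leq\kappa'[d]_1+G(1)/\eps'.
\]
Indeed, along a sequence of counterexamples with $\eps'\to0$, the choice $w=0$ shows that $G(1)=o([d]_1)$. Lemma \ref{l:linearize} (i), with $t_n=[d]_1$, then gives a contradiction. We take $a':=a(w)$, apply Lemma \ref{l:lin} (i) to $w-av_0$, and choose $\kappa'$ and then $\eps$ small enough.
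\end{proof}

\begin{lem}\label{l:nomode}
Let $u_n,\bar u_n$ be of type $0$ and $o(1)$-flat, with $\|\bar f_n-f_n\|_{L^\infty}+\|\bar b_n-b_n\|_{C^1}=O(t_n)$. If $(\bar u_n-u_n)/t_n$ converges in $L^1(D_{1/2})$ to a function $w=av_0+O(r)$, then $a=0$.
\end{lem}

\begin{proof}
A solution of type $0$ is not of type $-$, by Proposition \ref{p:blocked}. It is not of type $+$ either, since \eqref{eq:iter} then gives $u^-=o(r)$. By Lemma \ref{l:flat}, both solutions are therefore $o(1)$-flat at all scales $\rho\leq1$, uniformly in $\rho$.

Assume that $a\neq0$. Let $\beta:=1/(4C_1)$, $\vartheta:=\beta/4$, $\kappa:=1/16$, and let $\eps$ be given by Lemma \ref{l:diff}. Note that $G(\rho)\lesssim t_n\rho^{1/2}$. Choose $\rho$ small and then $n$ large, so that $d:=\bar u_n-u_n$ and $a_0:=at_n$ satisfy
\[
[d-a_0v_0]_\rho\leq\beta|a_0|,\qquad\eps^{-1}G(\vartheta^k\rho)\leq2^{-k}|a_0|/8\quad\text{for all }k\geq0.
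\]
Suppose that $[d-a_kv_0]_{\vartheta^k\rho}\leq\beta|a_k|$ and $|a_k|\geq2^{-k}|a_0|$. Then the right-hand side of \eqref{eq:diff}, at scale $\vartheta^k\rho$ and with $a=a_k$, is at most $|a_k|/2$. So $a_{k+1}:=a'$ has the same two properties at rank $k+1$. Hence $[d]_{\vartheta^k\rho}\geq2^{-k-1}|a_0|$ for all $k$. But $|d|\lesssim r$ gives $[d]_{\vartheta^k\rho}\lesssim\vartheta^{k/2}\leq4^{-k}$, a contradiction.
\end{proof}

\begin{prop}\label{p:graph}
Let $\Xi^*\in\cO$ be of type $0$ at $P_0$. There is $e=(E,0,0)\in\cX\setminus\{0\}$, with $E\geq0$, such that the following holds. For any closed hyperplane $Z$ not containing $e$, there is a Lipschitz function $\varphi$, defined near $0$ in $Z$, such that the type of $\Xi^*+\Theta+te$ is the sign of $t-\varphi(\Theta)$, for small $\Theta\in Z$ and $t\in\R$.
\end{prop}

\begin{proof}
To lighten the notation we assume that $\lambda=1$ for $\Xi^*$. In general one first replaces all solutions $u$ by $u^{\lambda,1}$. Let $E_1\geq0$ be a nonzero smooth function with compact support in the interior of $D_1$, and let $e_\rho:=(\rho^{-2}E_1(x/\rho^3,y/\rho),0,0)$.

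\step{1}{A cone condition.} We claim that there are $\rho,\kappa>0$ such that no two data $\Xi,\bar\Xi$ of type $0$ near $\Xi^*$ satisfy $\|\bar\Xi-\Xi-te_\rho\|_\cX\leq\kappa t$ with $t>0$. Otherwise there are $\rho_n\to0$, $t_n>0$ and data $\Xi_n,\bar\Xi_n\to\Xi^*$ of type $0$ with
\[
\|\bar\Xi_n-\Xi_n-t_ne_{\rho_n}\|_\cX\leq\rho_n^5t_n.
\]
Let $d:=\bar u_n-u_n$. By Corollary \ref{c:comp},
\[
\|d\|_{L^1(\Om)}\lesssim t_n,\qquad\|d^-\|_{L^1(\Om)}\lesssim\rho_n^5t_n.
\]
By Lemmas \ref{l:unif} and \ref{l:flat}, $u_n^\rho$ and $\bar u_n^\rho$ are $(C\rho^{1/4}+o(1))$-flat, uniformly for small $\rho$. Let $m(\rho):=\rho^{1/2}[d]_\rho$, which is a multiple of the mean value of $|d|$ on $D_\rho$. We have $\rho^{1/2}G(\rho)\lesssim t_n$ for $\rho\geq\rho_n$. Apply \eqref{eq:diff} with $a=0$, $\kappa=1$ and $\vartheta$ small. For some fixed $\rho_0$ and all large $n$, we get
\[
m(\vartheta\rho)\leq\tfrac12m(\rho)+Ct_n\qquad\text{for }\rho_n\leq\rho\leq\rho_0.
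\]
Hence $m(\rho_n)\lesssim t_n$. We can therefore apply Lemma \ref{l:linearize} (i) to $u_n^{\rho_n}$ and $\bar u_n^{\rho_n}$, with the normalization $t_n/\rho_n$. The limit $w$ solves $yw_x-w_{yy}=E_1$ with null inflow datum, and $w\geq0$ by the bound on $d^-$. By Lemma \ref{l:lin}, $w=av_0+O(r^{3/2})$ with $a>0$. This contradicts Lemma \ref{l:nomode}.

\step{2}{The graph.} Let $e:=e_\rho$ and fix a small $t_0>0$. By Step 1, $\Xi^*\pm t_0e$ is not of type $0$. By comparison, the solution for $\Xi^*+t_0e$ lies above $u^*$, so it is not of type $-$. The one for $\Xi^*-t_0e$ lies below $u^*$, so it is not of type $+$, by \eqref{eq:lower}. Hence $\Xi^*\pm t_0e$ is of type $\pm$, and so is $\Xi^*+\Theta\pm t_0e$ for small $\Theta\in Z$.

Since the types $\pm$ are open, the segment joining these two points contains a point of type~$0$. By Step 1 there is only one, say at $t=\varphi(\Theta)$, and $|\varphi(\Theta)-\varphi(\Theta')|\leq\|\Theta-\Theta'\|_\cX/\kappa$. By connectedness, the type is $+$ above this point and $-$ below it.
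\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The trichotomy and the description of each type follow from Propositions \ref{p:perturb} and \ref{p:blocked}, with \eqref{eq:upper} and \eqref{eq:lower}. The types $\pm$ are open, and Proposition \ref{p:graph} describes the data of type $0$.

Suppose that $P_0$ is not of type $-$. For $0<x\leq2L/3$, each zero of $u(x,\cdot)$ is nondegenerate, so $u_y>0$ there. Hence there is exactly one zero $\gamma(x)$. Since $u=O(r)$, the function $u$ is continuous at $P_0$, which is its only zero on $\{x=0\}$. So $\gamma$ is continuous, with $\gamma(0)=0$. In the case of a cusp, \eqref{eq:profile} at $x=0$ and at $x=1$ gives the asymptotics of $u(0,y)$ and of $\gamma$.

If neither $P_0$ nor $P_1$ is of type $-$, then $u$ is continuous on $\overline\Om$. Nondegeneracy at the boundary points gives the lateral conditions and \eqref{eq:outflow}. By Proposition \ref{p:perturb} and the equation, $u$ is a strong solution. Conversely, a continuous solution is the entropy solution, so it is unique. It is continuous and vanishes at $P_0$ and $P_1$, so neither point is of type $-$.
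\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The datum $0\in\cC$ is of type $0$ at both points.

\step{1}{Tangent space.} We claim that, for data $\Xi,\bar\Xi\to0$ of type $0$ at $P_0$,
\begin{equation}\label{eq:tangent}
c_0(\bar\Xi-\Xi)=o(\|\bar\Xi-\Xi\|_\cX).
\end{equation}
Take two such sequences, set $t_n:=\|\bar\Xi_n-\Xi_n\|_\cX>0$, and assume that $(\bar\Xi_n-\Xi_n)/t_n\rightharpoonup\Theta$ in $\cX$. This convergence is strong in $L^\infty\times C^2\times C^2$. By \eqref{eq:sup}, $u_n$ and $\bar u_n$ converge uniformly to $y$. By Corollary \ref{c:comp}, $(\bar u_n-u_n)/t_n$ is bounded in $L^1(\Om)$. The proof of Lemma \ref{l:linearize} (i) applies near both lateral sides and up to $\{y=\pm1\}$. So a subsequence converges in $L^1(\Om)$ to a bounded solution $w$ of the linear problem with data $\Theta$.

The difference between $w$ and the solution of (A) is a bounded solution with null data. It belongs to $L^2_xH^1_y$ as in Lemma \ref{l:lin}, so it vanishes. Thus $w=c_0(\Theta)v_0+O(r)$. Lemma \ref{l:nomode}, after a fixed rescaling, gives $c_0(\Theta)=0$. This proves \eqref{eq:tangent}.

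\step{2}{The functions $\nu_i$.} Let $e$ be given by Proposition \ref{p:graph} at $\Xi^*=0$. By the weak maximum principle and Lemma \ref{l:lin} (ii),
\begin{equation}\label{eq:c0pos}
c_0(\Theta)>0\qquad\text{for all }\Theta\in\cX\setminus\{0\}\text{ with nonnegative components}.
\end{equation}
We normalize $e$ by $c_0(e)=1$, take $Z=\ker c_0$, and set $\nu_0(\Theta+te):=t-\varphi(\Theta)$. The type at $P_0$ is the sign of $\nu_0$. By \eqref{eq:tangent}, the Lipschitz constant of $\nu_0-c_0=-\varphi$ tends to $0$ near the origin. We define $\nu_1$ through the symmetry \eqref{eq:sym}, which changes $c_0$ into $-c_1$. Statements (i) and (ii) now follow from Theorem \ref{thm:large} and \eqref{eq:sup}.

\step{3}{The edge.} If the solution belongs to $Q^1$, then $u(0,\cdot)$ is $C^1$ with positive slope at $0$. So $P_0$ is of type $0$, and likewise $P_1$. In particular $\nu_0=\nu_1=0$ on $\cM_B$ near $0$.

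Let $\Pi$ be the projection onto $\ker c_0\cap\ker c_1$ for which $\cM_B$ is a graph. The map $\Xi\mapsto(\Pi\Xi,\nu_0(\Xi),\nu_1(\Xi))$ is a small Lipschitz perturbation of a linear isomorphism. It is therefore a bi-Lipschitz chart near $0$. If $\Xi$ is small and $\nu_0(\Xi)=\nu_1(\Xi)=0$, then $\Xi$ has the same image as the point of $\cM_B$ above $\Pi\Xi$. So $\Xi\in\cM_B$, and $u\in Q^1$ by (B) and uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
By the symmetry \eqref{eq:sym}, we may assume that $\Xi\leq0$. Choose a smooth compactly supported $\Theta\geq0$, $\Theta\neq0$, with $\Xi\leq-\Theta$. By \eqref{eq:c0pos}, $\nu_0(-t\Theta)<0$ for small $t>0$. The entropy solution for $-t\Theta$ is then at most $-c<0$ near $P_0$. By comparison, so is the entropy solution for $\Xi$. It is therefore not a continuous solution.
\end{proof}

\appendix

\section{Proof of the basic properties of entropy solutions}\label{sec:app}

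We prove the four statements of Proposition \ref{p:basic}.

\begin{proof}[Proof of (i)]
We double the variable $x$ only. Let $\varrho_h$ be a mollifier supported in $(0,h)$. Let $S$ be $C^1$ and nondecreasing, with $0\leq S\leq1$ and $S=0$ on $(-\infty,0]$. Use the test function $\phi(x,y)\varrho_h(x-x')$ in \eqref{eq:Ek} twice:
\begin{itemize}
\item for $u(x,y)$, with $k=v(x',\cdot)$ and the function $S$. There is no boundary term, because $x>x'>0$ on the support;
\item for $v(x',y)$, with $k=u(x,\cdot)$ and the function $s\mapsto-S(-s)$.
\end{itemize}
Integrate in the remaining variable and add. The diffusion terms combine into
\[
(u_y-v_y)\,\p_y\big[S(u-v)\phi\big]\varrho_h\geq(u_y-v_y)S(u-v)\phi_y\varrho_h,
\]
and the source terms are at most $(f_u-f_v)^+\phi\varrho_h$. Let $S\to\mathbf 1_{(0,\infty)}$. Both fluxes tend to $q$, so the derivatives of $\varrho_h$ cancel. The boundary term at $x'=0$ tends to
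\[
\frac12\iint\big((u^+)^2-(b_v^+)^2\big)^+\phi(x,y)\varrho_h(x)\dd x\dd y.
\]
We let $h\to0$, using the first relation of \eqref{eq:trace} for $u$ in this last term. This gives \eqref{eq:Kato}.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $k=0$ in \eqref{eq:Ek}. The choice $S(s)=s$ bounds $\p_yu_n$ in $L^2_\loc$. The choices $S(s)=\pm s^\pm$ show that, for cut-off functions $\zeta\geq0$, the derivative of the bounded function $x\mapsto\int(u_n^\pm)^3\zeta(y)\dd y$ is bounded on one side by a bounded sequence of $L^1_\loc$. These functions are thus bounded in $BV_\loc$. With the bound on $\p_yu_n$, this gives the compactness of $(u_n^\pm)^3$, hence of $u_n$, in $L^1_\loc$. We pass to the limit in \eqref{eq:E}, using the weak lower semicontinuity of $\iint\Phi_su_y^2$.
\end{proof}

\begin{proof}[Proof of (iii)]
We add a horizontal viscosity, with lateral conditions modeled on the Engquist--Osher flux:
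\[
\begin{cases}
uu_x-u_{yy}-\eps u_{xx}=f,\qquad u(x,\pm1)=g_\pm(x),\\
2\eps u_x=(u^+)^2-(b_0^+)^2\text{ at }x=0,\qquad2\eps u_x=(u^-)^2-(b_1^-)^2\text{ at }x=L.
\end{cases}
\]
Truncate $u$ at the levels $\pm2M$ in the nonlinear terms. Schauder's fixed point theorem then gives a solution in $H^1(\Om)$. For $M$ large, depending only on the data, testing with $(\pm u-M(2-y^2))^+$ gives $|u|\leq M(2-y^2)$. So the truncation is inactive. Testing with $u-\ell$, where $\ell$ is a Lipschitz extension of $g_\pm$, bounds $\|u_y\|_{L^2}^2+\eps\|u_x\|_{L^2}^2$.

Now test with $\Phi(x,y,u)$. The term $\eps\Phi_su_x^2$ is nonnegative, and $\eps\iint u_x\Phi_x=O(\sqrt\eps)$. Since $\Phi$ is nondecreasing in $s$, the boundary term at $x=0$ is
\[
H(u)-\eps u_x\Phi(u)=H(-u^-)+H(b_0^+)+\int_{b_0^+}^{u^+}s\big(\Phi(s)-\Phi(u)\big)\dd s\leq\sup_{s\leq0}H(s)+H(b_0^+).
\]
So \eqref{eq:E} holds up to an error $O(\sqrt\eps)$, and likewise at $x=L$. The proof of (ii) applies: the functions $\int(u^\pm)^3\zeta\dd y$ are bounded in $BV_\loc$ up to a multiple of $\eps\int u_xu^\pm\zeta\dd y$, which tends to $0$ in $L^2$. A subsequence therefore converges to an entropy solution.

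If $f=0$, the approximate solutions are smooth in $\Om$, and we use Ole\u{\i}nik's argument. The function $p=u_x$ solves $up_x+p^2-p_{yy}-\eps p_{xx}=0$. Let $\zeta$ be a cut-off function. At a positive maximum of $\zeta^2p$, we get $\zeta^2p^2\leq Cp$, with $C$ independent of $\eps\leq1$. Hence $\zeta^2p\leq C$, and this bound passes to the limit.
\end{proof}

\begin{proof}[Proof of (iv)]
In the interior of $\omega$, the proof of Lemma \ref{l:parab} only uses the weak formulation. So $u_x\in L^2_\loc$ in the open set $\{u\neq0\}$. Let $\Phi$ be supported in the interior, and let $T_\eps(s):=\operatorname{sgn}(s)(|s|-\eps)^+$. Write
\[
\Phi(x,y,T_\eps(u))=\Phi(x,y,0)+\big[\Phi(x,y,T_\eps(u))-\Phi(x,y,0)\big].
\]
The first term is an ordinary test function. The second one has compact support in $\{u\neq0\}$, where the chain rule applies. We test the equation with their sum and let $\eps\to0$. Since $T_\eps(u)\to u$ uniformly and locally in $L^2_xH^1_y$, the left-hand side of \eqref{eq:E} vanishes.

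For a general $\Phi$, we cut off near $\{x=0\}$ and use the continuity of $u$. The left-hand side of \eqref{eq:E} equals $\int H(0,y,u(0,y))\dd y$. We conclude with $H(u)=H(u^+)+H(-u^-)$ and $u^+=b^+$.
\end{proof}

\end{document}
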